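\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\DeclareMathOperator{\Fr}{Fr}
\newcommand{\w}{\wedge}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\uhom}{\underline{\operatorname{Hom}}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Fibrant resolutions of motivic Thom spectra by \v{C}ech descent}
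\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha and Neshitov proved that the twisted $E$-framed motives of a smooth variety $X$ give a
fibrant bispectrum representing $X_+\w E$, where $E$ is a symmetric Thom spectrum with contractible
alternating group action. A short proof of this theorem is given. It uses a \v{C}ech resolution
of Thom spaces to reduce to the known computations for the sphere spectrum, and it needs neither
the symmetric structure nor the condition on even permutations. The fibrant resolutions of $E$
in the category of $\PP^1$-spectra are recovered as an application.
\end{abstract}

\maketitle
\thispagestyle{empty}\pagestyle{plain}
\tableofcontents

\section{Introduction}

Voevodsky's framed correspondences~\cite{Voe} describe the maps of Nisnevich sheaves
$U_+\w\PP^{\w n}\to X_+\w T^n$ by geometric data. Garkusha and Panin~\cite{GP} assembled them
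into fibrant resolutions of suspension bispectra. Garkusha and Neshitov~\cite{GN} extended these
resolutions to Thom spectra such as $MGL$. The purpose of this paper is to give a short proof of
that extension.

A {\it Thom space of codimension $\geq c$\/} is a pointed sheaf $V/(V-Z)$, where $V$ is a smooth
variety and $Z$ is a smooth closed subscheme all of whose components have codimension $\geq c$.
We call a $T$-spectrum $E$ a {\it Thom spectrum bounded by $d$\/} if each $E_n$ is a directed
colimit of Thom spaces of codimension $\geq n-d+1$. The least such $d$ is the
{\it bounding constant\/} of~\cite{GN}. For a motivic space $A$ put
\[\Fr^E(A)=\colim_n\uhom(\PP^{\w n},A\w E_n),\qquad M_E(A)=C_*\Fr^E(A\w\Ss),\]
where $C_*$ is the Suslin complex and $\Ss=(S^0,S^1,\ldots)$. The $S^1$-spectrum $M_E(A)$ is the
{\it $E$-framed motive\/} of $A$. Writing $\G=\G_m^{\w1}$, we get for every smooth $X$ an
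$(S^1,\G)$-bispectrum
\[M_E^{\G}(X)=(M_E(X_+),M_E(X_+\w\G),M_E(X_+\w\G^{\w2}),\ldots).\]

The main result, proved in Section~\ref{bispectra}, is the following. For symmetric $E$ with
contractible alternating group action it is the main theorem of~\cite{GN} (Theorem~1.3 there).

\begin{thm}\label{main}
Let $X\in\Sm_k$ and let $E$ be a Thom spectrum bounded by $d$, not necessarily symmetric.

$(1)$ For $d\leq1$, let $M_E^{\G}(X)_f$ be obtained by a stable local fibrant replacement in each
weight. This bispectrum is motivically fibrant and represents $X_+\w E$.

$(2)$ For $d<1$, the same holds with a level local fibrant replacement in each weight.

$(3)$ For $d>1$, let $E'$ be either the shift $E[d-1]$ or $T^{d-1}\w E$. Then
$\Omega^{d-1}_{S^1\w\G}(M_{E'}^{\G}(X)_f)$, with $f$ as in $(1)$, is motivically fibrant and
represents $X_+\w E$.
\end{thm}

The difficulty is that $\Fr^E$ applies $\uhom(\PP^{\w n},-)$ to spaces which are not fibrant.
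The derived version of the same formula represents $E$ for formal reasons, and there is a natural
map $\theta$ from the underived version to the derived one. We show that $\theta$ is a motivic
equivalence in each weight. A Thom space is Zariski locally of the form $W_+\w T^c$, and for such
spaces the claim is known from the theory for the sphere spectrum. Both sides of $\theta$ respect
the \v{C}ech nerve of an open cover. For the underived side the reason is that a finite scheme over
a Henselian local scheme is a disjoint union of local schemes. Only at the end do we pass from
motivic to local replacements, by one application of strict homotopy invariance.

The other two fibrant resolution theorems of~\cite{GN} (Theorems~1.1 and~1.2 there) are steps in
the original proof of Theorem~\ref{main}. Here they are consequences. The notation is recalled in
Section~\ref{pspectra}.

\begin{thm}\label{second}
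Let $E$ be a Thom spectrum bounded by $d$. The level local fibrant replacements of the
$\PP^1$-spectra $C_*\Theta^\infty(E)$ and $C_*\Fr^E(S_T)$ are isomorphic to $E$ in $SH(k)$ and are
motivically fibrant in levels $\geq\max(0,d)$. The same is true of $C_*\Theta^\infty_{sym}(E)$ when
$E$ is symmetric with contractible alternating group action.
\end{thm}

Throughout, $k$ is a perfect field and $\Sm_k$ is the category of smooth separated $k$-schemes of
finite type. Motivic spaces are pointed simplicial Nisnevich sheaves on $\Sm_k$, and ``local''
refers to the Nisnevich topology. As in~\cite{GN}, we work with the flasque model
structures~\cite{Is}.

\subsubsection*{Relations to other works}
Like~\cite{GN}, this paper rests on the theory of framed motives for the sphere
spectrum~\cite{AGP,GNP,GPP,GP}. We quote three theorems from it (\ref{strict}, \ref{sphere}
and~\ref{cone}) and do not reprove them. No result of~\cite{GN} is used, but the layer filtration
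and the local trivialization of Thom spaces are both taken from the proof given there. That proof
occupies Sections~3--9 of~\cite{GN}. It obtains a Mayer--Vietoris sequence from the homology of
linear framed motives, commutes $\uhom(\PP^{\w n},-)$ with local fibrant replacement, compares three
stabilizations of $E$, and extends the cone and cancellation theorems to $E$-framed motives.
Our proof of Theorem~\ref{main} needs none of these steps.

The \v{C}ech argument for ordinary framed correspondences is due to Voevodsky~\cite{Voe}; see
also~\cite[\S2]{EHKSY}. Descent for twisted framed correspondences is used by Elmanto, Hoyois, Khan,
Sosnilo and Yakerson~\cite{EHKSY1}, whose method is the closest to ours. They compute Thom spectra of
virtual vector bundles and obtain more structure than we do, using derived schemes, the
$\infty$-category of tangentially framed correspondences and the recognition principle. The homotopies
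in Lemmas~\ref{additivity} and~\ref{local} are versions of standard ones from~\cite{Voe,GP}.
Suspension spectra of quotients $V/(V-Z)$ are studied in~\cite{Dr,Min,Ts}. The recent
papers~\cite{G1,G2} build on~\cite{GN}, and the second also uses descent in the target. The
contribution of the present paper is to apply descent directly to $\theta$, before any local
replacement. This is what shortens the proof and removes the symmetry assumptions.

\section{Preliminaries}

This section fixes notation and states the results that we quote.

\subsubsection*{Bispectra}
Let $\PP^{\w1}=(\PP^1,\infty)$ and $T=\A^1/(\A^1-0)$. The motivic equivalence
$\sigma\colon\PP^{\w1}\to T$ makes every $T$-spectrum a $\PP^1$-spectrum. Bonding maps are denoted
by $u$, and $E[r]_n=E_{r+n}$. Let $\G$ and $\widetilde T$ be the simplicial mapping cones of
$\{1\}_+\to(\G_m)_+$ and $(\G_m)_+\to\A^1_+$. In each simplicial degree, $S^1$, $\G$, $\widetilde T$
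and their smash products have the form $W_+$ with $W\in\Sm_k$.

The following standard facts are used freely~\cite{Is,J,MV}. Directed colimits and diagonals of
simplicial objects are homotopy colimits, and directed colimits preserve fibrant objects. The functor
$\uhom(\PP^{\w n},-)$ is right Quillen, is computed in each simplicial degree separately, and commutes
with directed colimits. The map $A\to C_*A$ is a motivic equivalence, and $C_*$ turns
$\A^1$-homotopies into simplicial homotopies.

A bispectrum $B$ consists of $S^1$-spectra $B(j)$, called its {\it weights}, and maps
$B(j)\w\G\to B(j+1)$. We write $B_{i,j}$ for the $i$th space of $B(j)$, and $\Sigma^\infty A$ for the
suspension bispectrum of a space $A$. A map of bispectra is a {\it weightwise equivalence\/} if it is a
stable motivic equivalence of $S^1$-spectra in each weight. Call $B$ {\it $\G$-stable\/} if all maps
$B(j)\to\mathbf R\Omega_{\G}B(j+1)$ are isomorphisms in $SH_{S^1}(k)$. Then:
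\begin{itemize}
\item[(B1)] $B$ is motivically fibrant if and only if it is $\G$-stable and its weights are
motivically fibrant;
\item[(B2)] a stable motivic equivalence between $\G$-stable bispectra is a weightwise equivalence;
\item[(B3)] $\G$-stability is invariant under weightwise equivalences and is preserved by homotopy
colimits.
\end{itemize}
Here (B1) is the usual description of fibrant objects, and (B2) follows from it by replacing the
weights fibrantly. Property (B3) holds because $\mathbf R\Omega_{\G}$ is exact and, $\G$ being compact,
commutes with sums.

\subsubsection*{The layer filtration}
Let $\Sigma_T^{\infty-n}Y$ be the $T$-spectrum $(*,\ldots,*,Y,Y\w T,\ldots)$ with $Y$ in level $n$.
An {\it eventual isomorphism\/} is a map of spectra that is an isomorphism in all sufficiently high
levels. It is in particular a stable equivalence. For example, there is an obvious eventual isomorphism
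\begin{equation}\label{tail}
\Sigma_T^{\infty-n}(W_+\w T^c)\to\Sigma_T^\infty(W_+\w T^{c-n}),\qquad c\geq n.
\end{equation}
The bound on codimensions enters the proof through this map.

\begin{lem}\label{layers}
Consider a property of $T$-spectra that is invariant under eventual isomorphisms and preserved by
directed colimits. Suppose that $\Sigma_T^{\infty-n}Y$ has it for all $n\geq0$ and all Thom spaces $Y$
of codimension $\geq n-d+1$. Then every Thom spectrum bounded by $d$ has it.
\end{lem}

\begin{proof}
A spectrum $E$ is the colimit of its layers $L_nE=(E_0,\ldots,E_n,E_n\w T,\ldots)$. The map
$\Sigma_T^{\infty-n}E_n\to L_nE$ is an eventual isomorphism, and $\Sigma_T^{\infty-n}$ commutes with
colimits.
\end{proof}

\subsubsection*{Framed correspondences}
By a {\it germ\/} along a closed subset $S$ we mean a morphism defined on an \'etale neighborhood of
$S$, taken up to refinement of the neighborhood.

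\begin{lem}[{Voevodsky; see~\cite[\S3]{GP}}]\label{voev}
Let $U,V\in\Sm_k$ and let $Z\subset V$ be closed. The maps of pointed sheaves
$U_+\w\PP^{\w r}\to V/(V-Z)$ correspond naturally to the pairs $(S,\varphi)$, where $S\subset\A^r_U$ is
a closed subset finite over $U$ and $\varphi$ is a germ along $S$ of a morphism to $V$ with
$\varphi^{-1}(Z)=S$.
\end{lem}

A {\it framed correspondence of level $l$\/} from $U'$ to $U$ is a map $U'_+\w\PP^{\w l}\to U_+\w T^l$.
These form a category with the same objects as $\Sm_k$, and presheaves on it are called {\it framed}.
A framed presheaf is {\it radditive\/} if it takes finite disjoint unions to products. It is
{\it quasi-stable\/} if every $\sigma_U=U_+\w\sigma$ acts invertibly. When $E$ is the sphere spectrum
$S_T$ we write $\Fr$ and $M_{fr}^{\G}$ for $\Fr^E$ and $M_E^{\G}$.

\begin{thm}[{\cite[1.1]{GPP}}]\label{strict}
Let $\mathcal F$ be an $\A^1$-invariant quasi-stable radditive framed presheaf of Abelian groups.
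Then $\mathcal F_{nis}$ is strictly $\A^1$-invariant, that is, all presheaves
$H^p_{nis}(-,\mathcal F_{nis})$ are $\A^1$-invariant.
\end{thm}

\begin{thm}[{\cite[11.1]{GP}, \cite[Theorem~A]{AGP}}]\label{sphere}
For $W\in\Sm_k$ the bispectrum $M_{fr}^{\G}(W)$ is $\G$-stable, and the canonical map
$\Sigma^\infty W_+\to M_{fr}^{\G}(W)$ is a stable motivic equivalence.
\end{thm}

\begin{thm}[{\cite[1.1, A.1]{GNP}}]\label{cone}
For $W\in\Sm_k$ and $c\geq1$ the map $C_*\Fr(W_+\w\widetilde T^{\w c})\to C_*\Fr(W_+\w T^c)$ is a local
equivalence of locally connected spaces.
\end{thm}

These three theorems were first obtained over infinite perfect fields, with a restriction in
characteristic~2. See~\cite{DP} for characteristic~2 and~\cite{DKO,DK} for finite fields. We use them
over any perfect field, as is done in~\cite{GN}. No other step depends on the field.

\section{The functors $F$ and $Q$}

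In this section we construct the map $\theta$ and list some operations on spectra that preserve the
property that $\theta$ is an equivalence.

For a $\PP^1$-spectrum $D$ of spaces or of bispectra, let $\Theta^\infty(D)$ be the usual
stabilization, with terms $\Theta^\infty(D)_i=\colim_n\uhom(\PP^{\w n},D_{i+n})$. If all $D_n$ are
motivically fibrant, then $D\to\Theta^\infty(D)$ is a stable fibrant replacement~\cite[\S4]{H}.

\begin{dfn}
Let $E$ be a $\PP^1$-spectrum. The bispectra $\Sigma^\infty E_n$ form a $\PP^1$-spectrum
$\Sigma^\infty E$ of bispectra. Choose a functorial level fibrant replacement
$\Sigma^\infty E\to R(E)$~\cite[\S1]{H}. Thus each $\Sigma^\infty E_n\to R(E)_n$ is a stable motivic
equivalence with motivically fibrant target. Applying $\Theta^\infty(-)_0$ gives a natural map of
bispectra
\[\theta_E\colon F(E):=\colim_n\uhom(\PP^{\w n},\Sigma^\infty E_n)\longrightarrow
Q(E):=\colim_n\uhom(\PP^{\w n},R(E)_n).\]
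We call $E$ {\it good\/} if $F(E)$ is $\G$-stable and $\theta_E$ is a stable motivic equivalence.
\end{dfn}

The bispectrum $Q(E)$ is motivically fibrant. So by (B2) and (B3), $E$ is good if and only if
$\theta_E$ is a weightwise equivalence. By definition,
\begin{equation}\label{FM}
F(E)_{i,j}=\Fr^E(S^i\w\G^{\w j}),\qquad M_E^{\G}(X)=C_*F(X_+\w E).
\end{equation}

Since $\PP^{\w1}\simeq S^1\w\G$, the two suspension functors
\begin{equation}\label{zigzag}
\{\PP^1\text{-spectra}\}\xrightarrow{\ \Sigma^\infty\ }\{\PP^1\text{-spectra of bispectra}\}
\xleftarrow{\ \Sigma^\infty_{\PP^1}\ }\{\text{bispectra}\}
\end{equation}
are left Quillen equivalences~\cite[5.1]{H}. They give the standard identification of the two models of
$SH(k)$. Now $Q(E)$ is the zeroth term of a fibrant replacement of $\Sigma^\infty E$. Hence
{\it $Q(E)$ represents $E$}, and $Q$ preserves stable equivalences and homotopy colimits. In other words,
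$Q(E)$ is the familiar presentation $E\cong\hocolim_n\mathbf R\Omega^n_{\PP^1}\Sigma^\infty E_n$ of a
spectrum by its layers, which is valid in every model of $SH(k)$.

\begin{lem}[Additivity]\label{additivity}
For any $T$-spectra $E$ and $E'$, the map $C_*F(E\vee E')\to C_*F(E)\times C_*F(E')$ is a sectionwise
weak equivalence in each bidegree.
\end{lem}

\begin{proof}
After smashing $E$ and $E'$ with $S^i\w\G^{\w j}$, it is enough to treat bidegree $(0,0)$. There the map is
obtained by applying $C_*$ to the colimit of the inclusions
\[A_n:=\uhom(\PP^{\w n},E_n\vee E'_n)\subset B_n:=\uhom(\PP^{\w n},E_n\times E'_n).\]
For $t\in\A^1$ let $\sigma_t\colon\PP^{\w1}\to T$ be the map $x\mapsto\sigma(x-t)$. Define an
$\A^1$-homotopy
\[h_t\colon B_n\to B_{n+1},\qquad h_t(a,a')=(u\circ(a\w\sigma_0),\ u\circ(a'\w\sigma_t)).\]
Then $h_0$ is the transition map, and $h_t(A_n)\subset A_{n+1}$. The maps $\sigma_0$ and $\sigma_1$ are
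trivial on $\PP^1-0$ and $\PP^1-1$ respectively. These open sets cover $\PP^1$, so
$h_1(B_n)\subset A_{n+1}$.

Thus on sections over any $U$, the transition map $(C_*B_n,C_*A_n)\to(C_*B_{n+1},C_*A_{n+1})$ is
homotopic, as a map of pairs, to a map into $C_*A_{n+1}$. Every map from $(D^q,S^{q-1})$, $q\geq0$, to
the realization of the colimit pair comes up to homotopy from a finite stage. It can therefore be
compressed into the subspace, which proves the lemma.
\end{proof}

\begin{lem}\label{gluing}
$(1)$ Goodness of $T$-spectra is invariant under eventual isomorphisms and is preserved by directed
colimits and finite wedges.

$(2)$ Let $E^\bullet\to E$ be an augmented simplicial $T$-spectrum with all $E^q$ good, and let
$|E^\bullet|$ be its diagonal. Suppose that $|E^\bullet|\to E$ is a stable motivic equivalence and that
$\Fr^{|E^\bullet|}(W_+)\to\Fr^E(W_+)$ is a motivic equivalence for every $W\in\Sm_k$. Then $E$ is good.
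\end{lem}

\begin{proof}
An eventual isomorphism is taken to an isomorphism by $F$ and to an equivalence by $Q$. In each of the
remaining cases $E$ is the homotopy colimit of a diagram of good spectra $E^\alpha$, and we have a
commutative square
\[\xymatrix{\hocolim_\alpha F(E^\alpha)\ar[r]\ar[d]&F(E)\ar[d]^{\theta_E}\\
\hocolim_\alpha Q(E^\alpha)\ar[r]&Q(E).}\]
The left and bottom arrows are stable motivic equivalences, and the upper left corner is $\G$-stable
by (B3). So it suffices to check that the top arrow is a weightwise equivalence.

For directed colimits this holds because $F$ commutes with them. For wedges it follows from
Lemma~\ref{additivity}, since finite wedges and finite products of $S^1$-spectra are stably equivalent.
In case $(2)$, the top arrow in bidegree $(i,j)$ is
$\Fr^{|E^\bullet|}(S^i\w\G^{\w j})\to\Fr^E(S^i\w\G^{\w j})$. The space $S^i\w\G^{\w j}$ has the form $W_+$
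in each simplicial degree, so this map is a diagonal of motivic equivalences.
\end{proof}

\section{The \v{C}ech resolution}

The next lemma contains the geometry of the proof.

\begin{lem}\label{cech}
Let $Y=V/(V-Z)$ be a Thom space of codimension $\geq n$. There is an augmented simplicial pointed sheaf
$Y_\bullet\to Y$ with the following properties.

$(1)$ Each $Y_q$ is a finite wedge of sheaves $W_+\w T^c$ with $W\in\Sm_k$ and $c\geq n$.

$(2)$ For all $r,m\geq0$ and $W\in\Sm_k$, the following map is a local equivalence:
\[\uhom(\PP^{\w r},W_+\w Y_\bullet\w T^m)\to\uhom(\PP^{\w r},W_+\w Y\w T^m).\]
\end{lem}

\begin{proof}
Call an open subset $V'\subset V$ a {\it chart\/} if there is an \'etale map $V'\to\A^a\times\A^c$,
$c\geq n$, such that $Z'=Z\cap V'$ is the preimage of $\A^a\times0$. Open subsets of charts are charts,
and every point of $Z$ lies in a chart~\cite[17.12.2]{EGA}. For a chart, remove from
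$V'\times_{\A^{a+c}}(Z'\times\A^c)$ the complement of the diagonal in $Z'\times_{\A^a}Z'$. The result is an
\'etale neighborhood of $Z'$ both in $V'$ and in $Z'\times\A^c$. Hence $V'/(V'-Z')\cong Z'_+\w T^c$ as
Nisnevich sheaves (cf.~\cite[\S3.2]{MV}).

Cover $V$ by $V-Z$ and finitely many charts. Let $V_0$ be the disjoint union of the members of this
cover, and let $V_q=V_0\times_V\cdots\times_VV_0$ ($q+1$ factors) be its \v{C}ech nerve. Put
$Y_q=V_q/(V_q-Z_q)$, where $Z_q$ is the preimage of $Z$. Each $V_q$ is a disjoint union of charts and of
open sets missing $Z$. This gives $(1)$.

For $(2)$, replace $(V,Z)$ by $(W\times V\times\A^m,W\times Z\times0)$ with the induced cover. We may then
omit $W$ and $T^m$. Take the stalk at a Henselian local scheme $U$. The target is a discrete set, so we
must show that every fiber is contractible. By Lemma~\ref{voev} and passage to the limit, an element of the
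target is a pair $(S,\varphi)$ with $S$ finite over $U$. Let $L$ be the set of germs along $S$ of lifts of
$\varphi$ to $V_0$. A $q$-simplex over $(S,\varphi)$ has the same support $S$ and is given by a lift of
$\varphi$ to $V_q$, that is, by an element of $L^{q+1}$. So the fiber is the simplicial set
$q\mapsto L^{q+1}$, which is contractible as soon as $L\neq\emptyset$.

Since $U$ is Henselian, $S$ is a finite disjoint union of local schemes $S_a$. Choose a member $V^a$ of the
cover containing the image of the closed point of $S_a$. It then contains $\varphi(S_a)$. Therefore
\[\bigsqcup\nolimits_a\Bigl(\varphi^{-1}(V^a)-\bigcup\nolimits_{b\neq a}S_b\Bigr)\]
is an \'etale neighborhood of $S$ on which $\varphi$ lifts to $V_0$. (If $S$ is empty, then $L$ consists of
the empty germ.)
\end{proof}

\begin{prop}\label{good}
Every Thom spectrum bounded by $1$ is good.
\end{prop}

\begin{proof}
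First let $E=\Sigma^\infty_TW_+$ with $W\in\Sm_k$. The maps $E_n\w\PP^{\w1}\to E_{n+1}$ are motivic
equivalences, so all transition maps in the colimit defining $Q(E)$ are equivalences. Hence the composite
$\Sigma^\infty W_+\to F(E)\to Q(E)$ is a stable motivic equivalence. By~\eqref{FM} and
Theorem~\ref{sphere}, so is the first map, and $F(E)$ is $\G$-stable. Thus $E$ is good.

Next, $\Sigma_T^\infty(W_+\w\widetilde T^{\w c})$ is the diagonal of a simplicial object whose terms are
spectra of the kind just treated. Its map to $\Sigma_T^\infty(W_+\w T^c)$ satisfies the hypotheses of
Lemma~\ref{gluing}(2), by Theorem~\ref{cone} and because $\widetilde T\to T$ is a motivic equivalence. So
$\Sigma_T^\infty(W_+\w T^c)$ is good for all $c\geq0$.

Now let $Y$ be a Thom space of codimension $\geq n$, and take $Y_\bullet\to Y$ as in Lemma~\ref{cech}. Each
$\Sigma_T^{\infty-n}Y_q$ is good by~\eqref{tail} and Lemma~\ref{gluing}(1). The map
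$\Sigma_T^{\infty-n}Y_\bullet\to\Sigma_T^{\infty-n}Y$ satisfies both hypotheses of Lemma~\ref{gluing}(2).
Indeed, the first follows from Lemma~\ref{cech}(2) with $r=0$. The second follows from the case $r=n+m$
by taking the colimit over $m$. So $\Sigma_T^{\infty-n}Y$ is good, and Lemma~\ref{layers} completes the
proof.
\end{proof}

\section{$E$-framed motives and bispectra}\label{bispectra}

It remains to see that local replacements of the weights are already motivically fibrant.

\begin{lem}\label{local}
Let $E$ be a Thom spectrum bounded by $1$, and let $M=M_E(\G^{\w j})$, $j\geq0$. Then a stable local
fibrant replacement $M_f$ of $M$ is motivically fibrant.
\end{lem}

\begin{proof}
We must show that $M_f$ is $\A^1$-invariant. The descent spectral sequence
$H^p_{nis}(U,\pi_q^{nis}M)\Rightarrow\pi_{q-p}M_f(U)$ is concentrated in $0\leq p\leq\dim U$. So it suffices
to prove that the sheaves $\pi_q^{nis}M$ are strictly $\A^1$-invariant. Nisnevich cohomology commutes with
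directed colimits, so by Lemma~\ref{layers} we may assume that $E=\Sigma_T^{\infty-n}Y$ for a Thom space
$Y$. Then
\[M=\colim_mM^m,\qquad M^m=C_*\uhom(\PP^{\w n}\w\PP^{\w m},\Ss\w\G^{\w j}\w Y\w T^m).\]

Precomposition with a framed correspondence of level $l$ from $U'$ to $U$ gives a map
$M^m(U)\to M^{l+m}(U')$. It leaves the factor $\PP^{\w n}$ alone and puts the $l$ new coordinates in front of
the $m$ old ones, in both source and target. The transition maps add a coordinate at the end, so they
commute with this action. Hence $\pi_qM$ is a framed presheaf. It is radditive because $M$ consists of
sheaves, and $\A^1$-invariant because of $C_*$.

The map $\sigma_U^*\colon M^m(U)\to M^{m+1}(U)$ differs from the transition map by a cyclic permutation of
the last $m+1$ coordinates in source and target. By Lemma~\ref{voev}, this action of permutations extends to
an action of the group scheme $GL_{m+1}$, by linear changes of these coordinates in $\A^{n+m+1}_U$ and in
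$T^{m+1}=\A^{m+1}/(\A^{m+1}-0)$. For even $m$ the cyclic permutation has determinant $1$. It is then a
product of elementary matrices, and so is joined to the identity by a map $\A^1\to GL_{m+1}$. Thus
$\sigma_U^*$ is homotopic to the transition map for even $m$, and it acts as the identity on $\pi_qM(U)$.
Theorem~\ref{strict} now applies.
\end{proof}

\begin{lem}\label{omega}
Let $E$ be a Thom spectrum bounded by $0$. Then a level local fibrant replacement of $M_E(\G^{\w j})$ is a
stable local fibrant replacement.
\end{lem}

\begin{proof}
We must show that the stalks of $M_E(\G^{\w j})$ are $\Omega$-spectra after realization. They are the
spectra associated with the stalks of the $\Gamma$-space $K\mapsto C_*\Fr^E(\G^{\w j}\w K)$, which is special
by Lemma~\ref{additivity}. By Segal's theorem~\cite[1.4]{S}, a special $\Gamma$-space with connected
underlying space gives an $\Omega$-spectrum. So it suffices to show that $C_*\Fr^E(\G^{\w j})$ is locally
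connected.

All vertices of this space come from $C_*\Fr^E(W_+)$, where $W_+$ is the degree zero part of $\G^{\w j}$.
Replacing $E$ by $W_+\w E$, we may assume that $j=0$. By Lemma~\ref{layers} we may also assume that
$E=\Sigma_T^{\infty-n}Y$ with $Y$ of codimension $\geq n+1$. Take $Y_\bullet$ as in Lemma~\ref{cech} and put
$E^0=\Sigma_T^{\infty-n}Y_0$. By part (2) of that lemma, $\Fr^{E^0}(S^0)\to\Fr^E(S^0)$ is an epimorphism of
sheaves. By Lemma~\ref{additivity} and~\eqref{tail}, the space $C_*\Fr^{E^0}(S^0)$ is equivalent to a finite
product of spaces $C_*\Fr(W_+\w T^{c-n})$ with $c>n$. These are locally connected by Theorem~\ref{cone}, and
hence so is $C_*\Fr^E(S^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The spectrum $X_+\w E$ is again a Thom spectrum bounded by $d$. So by~\eqref{FM} we may assume that $X=pt$.

(1). By Proposition~\ref{good}, all maps in
\[Q(E)\xleftarrow{\ \theta_E\ }F(E)\longrightarrow C_*F(E)=M_E^{\G}(pt)\longrightarrow M_E^{\G}(pt)_f\]
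are weightwise equivalences. Hence $M_E^{\G}(pt)_f$ represents $E$ and is $\G$-stable. Its weights are
motivically fibrant by Lemma~\ref{local}, so it is motivically fibrant by (B1).

(2). This follows from (1) and Lemma~\ref{omega}.

(3). Both choices of $E'$ are Thom spectra bounded by $1$, and both are isomorphic to
$(S^1\w\G)^{\w d-1}\w E$ in $SH(k)$. Apply (1) to $E'$. The functor $\Omega_{S^1\w\G}$ preserves fibrant
bispectra, and on them it computes the inverse of $S^1\w\G\w-$.
\end{proof}

\section{Fibrant resolutions of $\PP^1$-spectra}\label{pspectra}

In this section we deduce Theorem~\ref{second}. We begin with the three spectra that occur in it.
In each of them the $i$th space is $\Theta^\infty(A^i)_0$ for some $T$-spectrum $A^i$.
\begin{itemize}
\item For $\Theta^\infty(E)$ one has $A^i=E[i]$.
\item For $\Fr^E(S_T)$ one has $A^i=T^i\w E$. The bonding maps are induced by $T^i\w T=T^{i+1}$.
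\item For $\Theta^\infty_{sym}(E)$, with $E$ symmetric, $A^i$ is the spectrum $E^{(i)}$ with spaces $E_{n+i}$
and bonding maps $\chi\circ u$. Here $\chi$ is the permutation that moves the new letter in front of the
preceding $i$ letters. The bonding maps of $\Theta^\infty_{sym}(E)$ are induced by
$u\colon E^{(i)}_n\w T\to E^{(i+1)}_n$.
\end{itemize}
A symmetric spectrum has {\it contractible alternating group action\/} if the even permutations act on its
spaces by maps $\A^1$-homotopic to the identity.

\begin{lem}\label{spaces}
Let $E$ be a Thom spectrum bounded by $0$, and let $E\to E'$ be a level motivic fibrant replacement of
$\PP^1$-spectra. Then $\Theta^\infty(E)_0\to\Theta^\infty(E')_0$ is a motivic equivalence, and a local fibrant
replacement of $C_*\Theta^\infty(E)_0$ is motivically fibrant.
\end{lem}

\begin{proof}
We have $\Theta^\infty(E)_0=F(E)_{0,0}$, so the second claim is part of Theorem~\ref{main}(2). That theorem
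also gives a fibrant replacement of $F(E)$ which is a motivic equivalence in each bidegree. Then the fibrant
replacement $\theta_E$ has the same property. So does $Q(E)\to Q(E')$, being a stable equivalence of fibrant
bispectra. By naturality of $\theta$, it remains to show that $F(E')_{0,0}\to Q(E')_{0,0}$ is an equivalence.
This is level zero of the second map in
\[E'\to\Theta^\infty(E')\to\Theta^\infty(R(E'))_{0,0},\]
where bidegree $(0,0)$ is taken in each term. The composite is the derived unit of the first Quillen
equivalence in~\eqref{zigzag}. So the second map is a stable equivalence of fibrant spectra, hence a level
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $\Phi$ be one of the three spectra. Replace the spaces $A^i_n$ by motivically fibrant ones, compatibly
with the bonding maps in $n$ and in $i$. In the first case this is done by choosing a level fibrant
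replacement $E\to E'$. We get a map $\Phi\to\Phi'$. Each $A^i$ is a Thom spectrum bounded by $d-i$. By
Lemma~\ref{spaces}, in levels $\geq\max(0,d)$ the maps $(C_*\Phi)^f\leftarrow\Phi\to\Phi'$ are motivic
equivalences with motivically fibrant targets, where $f$ is the level local fibrant replacement. So it
suffices to show that $\Phi'$ is motivically fibrant and isomorphic to $E$ in $SH(k)$. This is clear for
$\Phi'=\Theta^\infty(E')$.

Let $\Phi=\Fr^E(S_T)$. The maps $\PP^{\w1}\w A^i\to A^{i+1}$ are stable equivalences, and $\Phi'_i$ is the
zeroth space of a fibrant replacement of $A^i$. Hence $\Phi'$ is motivically fibrant. Moreover,
$\Phi'=\colim_n\uhom(\PP^{\w n},D_n)$, where $D_n$ is a level fibrant replacement of $\Sigma^\infty_TE_n$.
The functor $\uhom(\PP^{\w n},-)$ commutes with $\Theta^\infty$, so it computes derived loops on level fibrant
spectra. Thus $\Phi'$ is the presentation of $E$ by its layers.

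Finally, let $\Phi=\Theta^\infty_{sym}(E)$. By equivariance, the maps $u^i\colon E_n\w T^i\to E_{n+i}$ define
maps of spectra $T^i\w E\to E^{(i)}$ compatible with the bonding maps in $i$. In view of the previous case, it
suffices to show that they are stable equivalences. We use the parity argument of~\cite[\S7]{GN}. The maps to
be tested are
\[u^i_*\colon\colim_n[K\w T^{n-m},E_n\w T^i]\to\colim_n[K\w T^{n-m},E_{n+i}],\]
where $m\geq0$, $K=U_+\w S^a$, and brackets denote maps in the pointed motivic homotopy category. Compute both
colimits in steps of two. On the left, the transition map is $g\mapsto(u^2\w T^i)\circ(g\w T^2)$ up to an even
permutation of $T^{i+2}$. On the right, it is $g\mapsto u^2\circ(g\w T^2)$ up to an even permutation of
$E_{n+i+2}$. These permutations are homotopic to the identity and may be omitted. Then $g\mapsto g\w T^i$ is
inverse to $u^i_*$.
\end{proof}

\end{document}
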